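# Exact travelling breathers with exponentially small quasi-periodic tails in Klein-Gordon chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sire and James found numerically that Klein-Gordon chains with a non even on-site potential carry travelling breathers, which are shifted by $p$ sites after a time $T$. They conjectured that small solutions of this kind are asymptotic to exponentially small quasi-periodic oscillations. We prove this for every $p$ and every analytic potential which is focusing at the carrier wave number. The solutions exist on the whole chain, for all times, and for all nearby velocities on one side of a simple bifurcation point. Their tails can be as small as $e^{-\ell d/\varepsilon}$, where $1/\varepsilon$ is the breather width, $d>0$ is explicit and $\ell<\pi/2$ is arbitrary. No non-resonance or twist condition is assumed: we derive these conditions from the dispersion relation, using a transcendence theorem of Ax.

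## 1 Introduction

The discrete Klein-Gordon equation

$$\ddot x_n+V'(x_n)=\gamma(x_{n+1}-2x_n+x_{n-1}),\qquad n\in\mathbb Z,\tag{1}$$

governs a chain of anharmonic oscillators with coupling constant $\gamma>0$. We take $V$ real analytic near $0$ and write

$$V'(x)=x+f(x),\qquad f(x)=\alpha x^2+\beta x^3+O(x^4).$$

No symmetry of $V$ is required, so the Morse potential is included. We look for solutions with

$$x_n(\tau)=x_{n-p}(\tau-T)\tag{2}$$

which consist of a localized core and a much smaller tail. For $p\ge2$ they are called travelling breathers.

Approximate solutions are provided by solitons of the nonlinear Schrödinger equation, which describe (1) over long finite times [7]. For nonlinear wave equations, moving pulses with small tails have been constructed on long finite intervals [5, 8].

Exact solutions of (1)–(2) with exponentially small periodic tails were obtained by Iooss and Kirchgässner for $p=1$ [10], and by James and Sire for $p=2$ and even $V$ [11]. In both cases a single phonon resonates with the breather, and the theory of Lombardi [13] applies. In general there are at least $p$ resonant phonons. For a truncated normal form one then finds orbits homoclinic to $p$-dimensional tori [11, 16]; see [9] for related results on Fermi-Pasta-Ulam chains.

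Sire and James [17] computed travelling breathers for $p=2$, including for the Morse potential. They stated the existence of exact solutions homoclinic to exponentially small tori as an open problem. We know of no later solution, even for $p=2$.

Theorem 1 below solves this problem for all $p$ and any number of resonant phonons. It also covers the resonant parameter values which were excluded in [11, 17]. The theorem concerns small amplitudes. It does not establish the large amplitude branches computed in [17], and it gives no lower bound for the smallest possible tail.

The proof joins a core to a KAM torus by adjusting the phases of the tail. Solvability conditions and phase shifts were used for a single resonant mode by Beale [3] and Sun [18], and solvability conditions on lattices by Faver and Wright [6]. Homoclinic connections to KAM tori in a center manifold appear, for finite-dimensional Hamiltonian systems, in [12]. The main new points are a Fourier norm which measures the distance to the harmonics of the carrier wave, and the use of Ax's theorem to verify the KAM hypotheses.

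Section 2 describes the resonant phonons and states the theorem. The core is built in section 3 and the tails in section 4. They are joined in section 5, which ends with the Morse potential.

## 2 Resonant phonons and main result

### 2.1 Dispersion relation

Put $c=p/T$, $\xi=n-c\tau$ and $x_n(\tau)=u(n,\xi)$, where $u$ is defined on $\mathbb Z_p\times\mathbb R$. Then (2) holds, and (1) becomes

$$\mathcal Lu+f(u)=0,\qquad \mathcal Lu=c^2\partial_\xi^2u+u-\gamma\,[u(n+1,\xi+1)-2u+u(n-1,\xi-1)].\tag{3}$$

This equation is invariant under translations and under the reflection $\check u(n,\xi)=u(-n,-\xi)$. We call $u$ *even* if $\check u=u$.

For $\lambda=(m,q)\in\mathbb Z_p\times\mathbb R$ let $e_\lambda=e^{i(q\xi+2\pi mn/p)}$ and $k(\lambda)=q+2\pi m/p$. Then $\mathcal Le_\lambda=D(\lambda)e_\lambda$, with

$$D(\lambda)=\Omega(k(\lambda))^2-c^2q^2,\qquad \Omega(k)=\big(1+4\gamma\sin^2(k/2)\big)^{1/2}.$$

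We write $\lambda+t$ for $(m,q+t)$. The distance from $(m,q)$ to $(m',q')$ is $|q-q'|$ if $m=m'$, and infinite otherwise.

Fix a carrier wave number $k_0\in(0,\pi)$ and set

$$c_0=\Omega'(k_0),\qquad q_0=\Omega(k_0)/c_0,\qquad h=\Omega(k_0)\Omega''(k_0),$$

$$g=3\beta-4\alpha^2+\frac{2\alpha^2}{3+16\gamma\sin^4(k_0/2)}.$$

Our hypotheses are the following.

- **(H0)** $k_0-q_0\equiv2\pi m_0/p\pmod{2\pi}$, with $m_0$ prime to $p$. Thus $\lambda_0=(m_0,q_0)$ is a multiple zero of $D$ at $c=c_0$.
- **(H1)** At $c=c_0$, the only multiple real zeros of $D$ are $\pm\lambda_0$.
- **(H2)** $hg<0$.

Hypothesis (H0) says that the carrier wave satisfies (2), and (H2) is the focusing condition. For $p=2$, (H0) defines the curves $\Gamma_{2k+1}$ of [17]. The normal form coefficient $s_2$ of that paper equals $4g/h$, so (H2) is its condition $s_2<0$.

The function $\Omega''$ has exactly one zero in $(0,\pi)$. Hence $\Omega/\Omega'-k$ is piecewise strictly monotone, and it tends to $+\infty$ at both ends. So (H0) holds for a dense set of $k_0$, and every $p$ occurs.

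If (H1) fails, there are two double zeros with $q>0$ and different wave numbers $k\in(0,\pi)$. Each persists along a curve of slope $dc/d\gamma=c(1-\Omega(k)^{-2})/(2\gamma)$, and these two slopes differ. Therefore (H1) can fail for only countably many pairs $(\gamma,k_0)$.

We vary the velocity as

$$c=c_0-\frac{\Omega''(k_0)}{2q_0}\,\varepsilon^2,\qquad 0<\varepsilon\ll1.\tag{4}$$

Taylor expansion gives

$$D(\lambda_0+\varepsilon K)=\varepsilon^2h(1+K^2)+O\big(\varepsilon^3(1+|K|)^3\big),\qquad|\operatorname{Im}K|\le1.\tag{5}$$

The double zero thus leaves the real axis. The remaining real zeros are $\pm\lambda_1,\dots,\pm\lambda_N$, where $\lambda_j=(m_j,q_j(c))$ and $q_j>0$. They are simple and analytic in $c$ near $c_0$, and we put $D_j'=\partial_qD(\lambda_j)\neq0$. Since $D(m,0)>0$ and $D(m,\infty)=-\infty$, each $m$ occurs and $N\ge p$. Finally let

$$d_j=\operatorname{dist}(\lambda_j(c_0),\mathbb Z\lambda_0),\qquad d=\min_{1\le j\le N}d_j .$$

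### 2.2 Exact small amplitude travelling breathers

**Theorem 1.** *Assume (H0)–(H2). Then $d>0$. Fix $\ell\in(0,\pi/2)$ and $a=\pm(-2h/g)^{1/2}$. There are $\varepsilon_0,L,C>0$ such that, whenever*

$$0<\varepsilon<\varepsilon_0,\qquad e^{-\ell d/\varepsilon}\le\delta\le\varepsilon^L,$$

*equation (3) with velocity (4) has the following solutions.*

*(i) Quasi-periodic solutions $U_n(\omega\xi+\theta)$, $\theta\in\mathbb T^N$. Here $U_n\in C^1(\mathbb T^N)$, the vector $\omega$ is Diophantine, $|\omega_j-q_j(c)|\le C\delta^2$, and*

$$\Big|U_n(\theta)-2\delta\sum_{j=1}^N\cos(\theta_j+2\pi m_jn/p)\Big|\le C\varepsilon\delta .$$

*(ii) An even solution $u$ such that, for some $\theta^*=O(\varepsilon)$ and all $\pm\xi\ge0$,*

$$\Big|u(n,\xi)-\frac{2a\varepsilon\cos(q_0\xi+2\pi m_0n/p)}{\cosh\varepsilon\xi}-U_n(\omega\xi\pm\theta^*)\Big|\le C\varepsilon^2e^{-\varepsilon|\xi|/2}.$$

*In particular $x_n(\tau)=u(n,n-c\tau)$ solves (1)–(2), with $T=p/c$, for all $n$ and $\tau$.*

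From now on $C$ denotes constants independent of $\varepsilon$ and $\delta$, also when it appears in an exponent.

### 2.3 Absence of resonances

The triangle inequality in $\mathbb R^2$ and the bound $|\sin(s+t)|\le|\sin s|+|\sin t|$ give

$$\Omega(k+k')<\Omega(k)+\Omega(k').\tag{6}$$

This inequality is familiar in the kinetic theory of phonons [1].

**Lemma 2.** *At $c=c_0$, the sum of two real zeros of $D$ is never a zero, and $r\lambda_0$ ($r\in\mathbb Z$) is a zero only for $r=\pm1$. In particular $d>0$.*

*Proof.* At a zero we have $c|q|=\Omega(k(\lambda))$. If three zeros add up to $0$, two of them have $q$ of the same sign, and equality holds in (6), which is impossible. Likewise $\Omega(rk_0)<|r|\Omega(k_0)$ for $|r|\ge2$, while $D(0)=1$. ∎

For $(k_1,\dots,k_N)\in\mathbb R^N$ define

$$g_{jl}=(2-\mathbf 1_{j=l})\Big[3\beta-2\alpha^2\Big(1+\frac1{D^+_{jl}}+\frac1{D^-_{jl}}\Big)\Big],\qquad D^\pm_{jl}=\Omega(k_j\pm k_l)^2-(\Omega(k_j)\pm\Omega(k_l))^2.\tag{7}$$

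The denominators never vanish, by (6). At $k_j=k_j(c):=k(\lambda_j)$ they equal $D(\lambda_j\pm\lambda_l)$.

**Lemma 3.** *For small $\varepsilon$ one has $|\det(g_{jl})|\ge\varepsilon^C$ at $k_j=k_j(c)$. Moreover $|\sum n_jq_j(c)|\ge\varepsilon^C$ for all integers $n_j$ with $0<\sum|n_j|\le4$.*

*Proof.* These quantities are analytic in $c$ at $c_0$, so it suffices to show that none vanishes identically. We use the following theorem of Ax [2, Corollary 1]. If holomorphic germs $y_1,\dots,y_r$ of one variable are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(y_1,\dots,y_r,e^{y_1},\dots,e^{y_r})$ has transcendence degree at least $r+1$ over $\mathbb C$.

Since $cq_j=\Omega(k_j)$, no $q_j$ is constant, and $q_j$ is algebraic over $\mathbb C(c,e^{ik_j})$. Renumber so that $q_1,\dots,q_r$ is a maximal family independent over $\mathbb Q$ modulo constants. By Ax's theorem, the functions $c,e^{ik_1(c)},\dots,e^{ik_r(c)}$ are algebraically independent. This has the following consequence.

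$(*)$ Let $P$ be real analytic on $\mathbb R^r$ and algebraic over $\mathbb C(e^{ik_1},\dots,e^{ik_r})$. If $P(k_1(c),\dots,k_r(c))\equiv0$, then $P\equiv0$.

Indeed, a nonzero $P$ satisfies a polynomial equation whose constant term is a nonzero polynomial in the $e^{ik_j}$. That polynomial would vanish along the curve.

Suppose $r<N$. Then $q_N=\sum_{j\le r}a_jq_j+b$, with $a_j\in\mathbb Q$ and $b$ constant. Multiplying by $c$ gives $P(k(c))=bc$, where

$$P(k)=\Omega\Big(\sum a_jk_j+b'\Big)-\sum a_j\Omega(k_j)$$

and $b'$ is constant. The left side $P(k(c))$ is algebraic over the exponentials, so $b=0$. By $(*)$, $P\equiv0$.

Taking mixed derivatives shows that only one $a_j$ is nonzero. Comparing minima in $\Omega(a_jk+b')=a_j\Omega(k)$ gives $a_j=1$. Hence $q_N\equiv q_j$ and $\cos k_N(c)\equiv\cos k_j(c)$. As $q_j$ is not constant, $m_N=m_j$. Thus $\lambda_N=\lambda_j$, a contradiction.

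So $r=N$, which settles the linear combinations. At $k_1=\dots=k_N=k_0$ we have $D^-_{jl}=1$ and $D^+_{jl}=-3-16\gamma\sin^4(k_0/2)$, so that $g_{jl}=(2-\mathbf 1_{j=l})g$. The determinant there is $(-1)^{N-1}(2N-1)g^N\ne0$, and $(*)$ concludes the proof. ∎

## 3 Construction of the core

In this section we find a localized function which solves (3) up to $N$ exponentially small terms.

### 3.1 Function spaces

Fix $\ell\in[0,\pi/2)$ and $\kappa\in(0,1)$. Write $u=\int\hat u(\lambda)e_\lambda\,d\lambda$, where the integral includes the sum over $m$. Let $Z=\{\pm\lambda_0,\dots,\pm\lambda_N\}$, and introduce the weights

$$W=e^{\ell\operatorname{dist}(\lambda,\mathbb Z\lambda_0)/\varepsilon},\qquad \Lambda_X=1+\frac{\operatorname{dist}(\lambda,Z)}\varepsilon,\qquad \Lambda_Y=\frac1\varepsilon\Big(1+\frac1{\varepsilon+\operatorname{dist}(\lambda,\{\pm\lambda_0\})}\Big).$$

Define

$$|u|_X=\varepsilon^{1/2}\|W\Lambda_X\hat u\|_{L^2},\qquad|u|_Y=\varepsilon^{1/2}\|W\Lambda_Y\hat u\|_{L^2},\qquad|u|_A=\|W\hat u\|_{L^1}.$$

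The last norm extends to measures $\hat u$, with $|1|_A=1$. Let $\mathcal X_\kappa$ and $\mathcal Y_\kappa$ be the spaces of real even functions with finite norms $|e^{\kappa\varepsilon\xi}u|_X$ and $|e^{\kappa\varepsilon\xi}u|_Y$.

Because $\mathbb Z\lambda_0$ is a group, $W(\lambda+\lambda')\le W(\lambda)W(\lambda')$, and $W$ is invariant under translation by $\lambda_0$. A shift of $\lambda$ by $\varepsilon K$ changes $W\Lambda_X$ and $W\Lambda_Y$ by at most a factor $(1+|K|)e^{\ell|K|}$. Therefore

$$|P(\varepsilon\xi)e_\lambda|_X\le C_PW(\lambda)\Lambda_X(\lambda),\qquad|P(\varepsilon\xi)e_\lambda|_Y\le C_PW(\lambda)\Lambda_Y(\lambda)\tag{8}$$

whenever $(1+|K|)e^{\ell|K|}\hat P(K)\in L^2$.

By Lemma 2 we can fix $\eta>0$ such that $\lambda,\lambda',\lambda+\lambda'$ never all lie within $\eta$ of $Z$. We also require $0,\pm2\lambda_0,\pm3\lambda_0$ to be at distance at least $2\eta$ from $Z$.

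**Lemma 4.** *The following bounds are uniform in small $\varepsilon$.*

*(a) $\|u\|_\infty\le|u|_A\le C|u|_X$ and $|uv|_A\le|u|_A|v|_A$.*

*(b) $|uv|_Y\le C\varepsilon^{-1}|u|_X|v|_X$ and $|uv\varphi|_Y\le C\varepsilon^{-2}|u|_X|v|_X|\varphi|_A$.*

*(c) If $\operatorname{dist}(\lambda,Z)\le\eta$, then $W(\lambda)|\widehat{uv}(\lambda)|\le C|u|_X|v|_X$ and $W(\lambda)|\widehat{uv\varphi}(\lambda)|\le\varepsilon^{-1}|u|_X|v|_X|\varphi|_A$.*

*(d) For $|\kappa'|<\kappa$, $|e^{\kappa'\varepsilon\xi}u|_X\le C_{\kappa'}\|u\|_{\mathcal X_\kappa}$. The transform $\hat u$ is holomorphic for $|\operatorname{Im}q|<\kappa\varepsilon$, and*

$$W(\lambda)\Lambda_X(\lambda)\,|\hat u(\lambda+it)|\le C\varepsilon^{-1}\|u\|_{\mathcal X_\kappa},\qquad|t|\le\kappa\varepsilon/2 .$$

*The same statements hold with $Y$ in place of $X$.*

*Proof.* Part (a) follows from $\|1/\Lambda_X\|_{L^2}\le C\varepsilon^{1/2}$.

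If $\lambda+\lambda'$ is within $\eta$ of $Z$, then $\Lambda_X(\lambda)$ or $\Lambda_X(\lambda')$ exceeds $\eta/\varepsilon$. Otherwise $\Lambda_Y(\lambda+\lambda')\le C/\varepsilon$. Since $\Lambda_Y\le2\varepsilon^{-2}$, in both cases

$$\Lambda_Y(\lambda+\lambda')\le C\varepsilon^{-1}\big(\Lambda_X(\lambda)+\Lambda_X(\lambda')\big).$$

Young's inequality now gives (b), and the Cauchy-Schwarz inequality gives (c).

For (d), write $e^{\kappa'\varepsilon\xi}u=\varphi(\varepsilon\xi)(e^{\kappa\varepsilon\xi}u+e^{-\kappa\varepsilon\xi}u)$, with $\varphi(s)=e^{\kappa's}/(2\cosh\kappa s)$. We have $\hat\varphi(K)=O(e^{-\pi|K|/2\kappa})$, so the same two inequalities apply. ∎

Let $f_\varepsilon(v)=\varepsilon^{-1}f(\varepsilon v)$. By Lemma 4, on any fixed ball of $\mathcal X_\kappa$ the map $f_\varepsilon:\mathcal X_\kappa\to\mathcal Y_\kappa$ and its first two derivatives are bounded uniformly in $\varepsilon$. For $v$ in such a ball and $\operatorname{dist}(\lambda,Z)\le\eta$,

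$$W(\lambda)|\widehat{f_\varepsilon(v)}(\lambda)|\le C\varepsilon,\qquad W(\lambda)|\widehat{f'(\varepsilon v)w}(\lambda)|\le C\varepsilon|w|_X.\tag{9}$$

### 3.2 A modified inverse of $\mathcal L$

Let $\hat\psi(K)=e^{-K^2}$ and $\psi_j=\varepsilon\psi(\varepsilon\xi)(e_{\lambda_j}+e_{-\lambda_j})$ for $1\le j\le N$. The matrix $\hat\psi_j(\lambda_l)$ is the identity up to $O(e^{-1/(C\varepsilon^2)})$.

Hence, for $F\in\mathcal Y_\kappa$, there are unique real numbers $b_j(F)$ such that the transform of $F-\sum b_j(F)\psi_j$ vanishes at every $\pm\lambda_l$, $l\geq1$. They satisfy

$$b_j(F)=\hat F(\lambda_j)+O(e^{-1/(C\varepsilon^2)})\|F\|_{\mathcal Y_\kappa}.\tag{10}$$

Lemma 4(d) gives $|b_j(F)|\le C\|F\|_{\mathcal Y_\kappa}/W(\lambda_j)$, and (8) gives $\|\psi_j\|_{\mathcal Y_\kappa}\le CW(\lambda_j)$. So $F\mapsto F-\sum b_j(F)\psi_j$ is uniformly bounded on $\mathcal Y_\kappa$.

Define $\mathcal GF$ by dividing the transform of this function by $D$. By (5) and (H1), the only zeros of $D$ in $|\operatorname{Im}q|\le\kappa\varepsilon$ are the simple zeros $\pm\lambda_j$, $j\ge1$, and

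$$\Lambda_X(\lambda)\le C\Lambda_Y(\lambda)\,|D(\lambda\pm i\kappa\varepsilon)| .$$

The quotient is therefore holomorphic in the strip, and $\mathcal G:\mathcal Y_\kappa\to\mathcal X_\kappa$ is bounded uniformly in $\varepsilon$. We have

$$\mathcal L\mathcal GF=F-\sum_jb_j(F)\psi_j,\tag{11}$$

and $\mathcal G\mathcal Lv=v$ when $v\in\mathcal X_\kappa$ and $\mathcal Lv\in\mathcal Y_\kappa$.

### 3.3 Approximate solution and linearized problem

Put $\mathsf e=e_{\lambda_0}$, $A(s)=a/\cosh s$ and $D_2=-3-16\gamma\sin^4(k_0/2)$, the value of $D(2\lambda_0)$ at $c_0$. Let

$$v^a=A(\varepsilon\xi)(\mathsf e+\bar{\mathsf e})-\varepsilon\alpha A(\varepsilon\xi)^2\Big(2+\frac{\mathsf e^2+\bar{\mathsf e}^2}{D_2}\Big).$$

By (8), $v^a$ is bounded in $\mathcal X_\kappa$. In $\mathcal Lv^a+f_\varepsilon(v^a)$ the terms of order $\varepsilon$ cancel. By (5), the coefficient of $\varepsilon^2\mathsf e$ is $h(A-A'')+gA^3=0$. There remain terms $\varepsilon^2P(\varepsilon\xi)\mathsf e^r$ with $r\ne\pm1$, for which $\Lambda_Y(r\lambda_0)\le C/\varepsilon$, and terms of order $\varepsilon^3$. Thus

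$$\|\mathcal Lv^a+f_\varepsilon(v^a)\|_{\mathcal Y_\kappa}\le C\varepsilon.\tag{12}$$

Let $M=f'(\varepsilon v^a)$. Then

$$M=2\alpha\varepsilon A\,(\mathsf e+\bar{\mathsf e})+\varepsilon^2\big(M_0+M_2(\mathsf e^2+\bar{\mathsf e}^2)\big)+M_3,\tag{13}$$

where $M_0=(6\beta-4\alpha^2)A^2$, $M_2=(3\beta-2\alpha^2/D_2)A^2$ and $|M_3|_A+|e^{\kappa\varepsilon\xi}M_3|_A\le C\varepsilon^3$.

**Lemma 5.** *For small $\varepsilon$, the operator $I+\mathcal GM$ is invertible on $\mathcal X_\kappa$, with uniformly bounded inverse.*

*Proof.* For fixed $\varepsilon$, $\mathcal X_\kappa$ and $\mathcal Y_\kappa$ are weighted $H^1$ and $L^2$ spaces, and $M$ decays at infinity. So $\mathcal GM$ is compact. It therefore suffices to exclude a sequence $\varepsilon\to0$ with $\|w\|_{\mathcal X_\kappa}=1$ and $w+\mathcal GMw\to0$.

*Step 1: reduction to finitely many profiles.* Let $Z'=Z\cup\{0,\pm2\lambda_0\}$, and define

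$$\phi_\nu(K)=\varepsilon W(\nu)\hat w(\nu+\varepsilon K)\quad(\nu\in Z),\qquad\phi_\nu(K)=\hat w(\nu+\varepsilon K)\quad(\nu=0,\pm2\lambda_0).$$

We claim that, for every $R\ge1$ and small $\varepsilon$,

$$\|Mw\|_{\mathcal Y_\kappa}\le C(R^{-1}+\varepsilon)+C_R\max_{\nu\in Z'}\sup_{|K|\le R}|\phi_\nu(K)|.\tag{14}$$

Split $\hat w$ into its restrictions to $\{\operatorname{dist}(\lambda,Z')\le R\varepsilon\}$ and to the complement, and attach the factor $e^{\kappa\varepsilon\xi}$ to $M$. By Lemma 4(b), the first part contributes the last term of (14).

For the second part, $M_3$ contributes $O(\varepsilon)$. By Minkowski's inequality, a term $\varepsilon^iP(\varepsilon\xi)\mathsf e^r$ of (13) contributes at most

$$C\sup\ \varepsilon^i\Lambda_Y(\lambda+r\lambda_0)/\Lambda_X(\lambda),$$

the supremum being over the complement. There $\Lambda_X\ge R$. The ratio is thus $O(1/R)$ if $i=2$, and also if $i=1$ and $\lambda$ is not within $\eta$ of $\{0,\pm2\lambda_0\}$. In the remaining case $\Lambda_X\ge\eta/\varepsilon$ and $\varepsilon\Lambda_Y(\lambda\pm\lambda_0)\le1+1/(R\varepsilon)$. This proves (14).

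*Step 2: the profiles tend to zero.* By Lemma 4(d), the $\phi_\nu$ are holomorphic and locally bounded for $|\operatorname{Im}K|<\kappa/2$. Along a subsequence they converge locally uniformly. By the same lemma, the profiles of $w+\mathcal GMw$ tend to zero. We apply $\mathcal L$ to this function, use (11), and evaluate the transform at $\nu+\varepsilon K$.

For $\nu=\lambda_j$, $j\ge1$, estimates (9) and (10) give $D_j'K\phi_\nu(K)\to0$. So this limit profile vanishes, as does the one at $-\lambda_j$.

For $\nu=r\lambda_0$, $|r|\le2$, the limit profile is real, and it lies in $L^2$ by Fatou's lemma. Let $P_r(s)$ be its inverse transform, so that $P_{-r}(s)=\overline{P_r(s)}=P_r(-s)$. Near these points the $\hat\psi_j$ are negligible. Also $|\hat w|\le C/\varepsilon$ everywhere, and $|\hat w|\le C$ within $\eta$ of $0,\pm2\lambda_0,\pm3\lambda_0$. Dominated convergence in (13) therefore gives

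$$P_0+2\alpha A(P_1+\bar P_1)=0,\qquad D_2P_2+2\alpha AP_1=0,$$

$$h(P_1-P_1'')+2\alpha A(P_0+P_2)+M_0P_1+M_2\bar P_1=0 .$$

Eliminating $P_0$ and $P_2$, and using $gA^2=-2h\operatorname{sech}^2s$, we obtain

$$P_1-P_1''-2\operatorname{sech}^2s\,(2P_1+\bar P_1)=0 .$$

For an $L^2$ solution, the real part is a multiple of $(\operatorname{sech}s)'$ and the imaginary part is a multiple of $\operatorname{sech}s$. But $\operatorname{Re}P_1$ is even and $\operatorname{Im}P_1$ is odd. Hence $P_1=P_0=P_2=0$.

Since $R$ is arbitrary, (14) gives $Mw\to0$ in $\mathcal Y_\kappa$. Then $w\to0$, a contradiction. ∎

**Proposition 6.** *There is $u^0$ with $\|u^0-\varepsilon v^a\|_{\mathcal X_{3/4}}\le C\varepsilon^2$ and*

$$\mathcal Lu^0+f(u^0)=\sum_jb_j^0\psi_j,\qquad|b_j^0|\le C\varepsilon^2e^{-\ell d_j/\varepsilon}.\tag{15}$$

*Moreover $I+\mathcal Gf'(u^0)$ has a uniformly bounded inverse on the space $\mathcal X_{1/2}$ defined with $\ell=0$.*

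*Proof.* By (12), Lemma 5 and the uniform bounds on $f_\varepsilon$, the contraction principle solves $v+\mathcal Gf_\varepsilon(v)=0$ within $O(\varepsilon)$ of $v^a$ in $\mathcal X_{3/4}$. Put $u^0=\varepsilon v$. Then (15) follows from (9)–(11), because $\operatorname{dist}(\lambda_j,\mathbb Z\lambda_0)=d_j+O(\varepsilon^2)$.

By Lemma 4(b), multiplication by $f'(u^0)-M$ has norm $O(\varepsilon)$ from $\mathcal X_{1/2}$ to $\mathcal Y_{1/2}$. So Lemma 5 with $\ell=0$ gives the last assertion. ∎

## 4 Construction of the tails

We now obtain the quasi-periodic solutions of Theorem 1. They will be much smaller than any power of $\varepsilon$ lost in the estimates. We write $e_j=e_{\lambda_j}$ and $\mathbf q=(q_1,\dots,q_N)$.

### 4.1 A reversible KAM lemma

The next result is of classical type [14, 15]. We include a proof because its constants must not depend on the size of $\omega$.

**Lemma 7.** *Given $N$ and $\sigma>0$, there are $r=r(N)$ and $\vartheta_0>0$ with the following property. Suppose $|\mathbf n\cdot\omega|\ge\sigma|\mathbf n|^{-N}$ for all $\mathbf n\in\mathbb Z^N\setminus\{0\}$. On $\mathbb T^N\times\{|J|\le1\}$ consider*

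$$\dot\theta=\omega+P(\theta,J),\qquad\dot J=Q(\theta,J),$$

*with $P$ even and $Q$ odd in $\theta$, and $\|(P-J,Q)\|_{C^r}\le\vartheta\le\vartheta_0$. Then there is a $C^1$ map $\mathcal E$, within $\vartheta^{1/2}$ of $\theta\mapsto(\theta,0)$ and commuting with $\theta\mapsto-\theta$, such that the curves $\mathcal E(\theta+\omega t)$ are solutions.*

*Proof.* Let $H=(P,Q)$, and let $P_i,Q_i$ be the $i$-th derivatives in $J$ at $J=0$. We must remove $E=(P_0,Q_0,Q_1)$. Write $\|\cdot\|_s$ for $C^s$ norms and put $\mathsf M=1+\|H\|_r$. Assume that $\|H-(J,0)\|_3$ is small.

Let $S_t$ be a smooth even Fourier truncation to modes $|\mathbf n|\le t$, and let $\partial_\omega=\omega\cdot\partial_\theta$. Solve successively

$$\partial_\omega\Xi_2=S_tQ_0,\qquad\partial_\omega\Xi_1=S_t(P_0+P_1\Xi_2),\qquad\partial_\omega\Xi_3=S_t\big(Q_1+Q_2\Xi_2-(\partial_\theta\Xi_2)P_1\big).$$

The first and third right sides are odd, so they have mean zero. The mean of $\Xi_2$ is chosen to cancel that of the second, which is possible since $P_1$ is close to the identity. We take $\Xi_1$ odd and $\Xi_2,\Xi_3$ even.

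Put $\Xi=(\Xi_1,\Xi_2+\Xi_3J)$. The change of variables $\mathrm{id}+\Xi$ preserves the parities and replaces $H$ by

$$\tilde H=(I+D\Xi)^{-1}\big(H\circ(\mathrm{id}+\Xi)-\partial_\omega\Xi\big).$$

The term $\partial_\omega\Xi$ is bounded directly from the three equations, so $|\omega|$ never enters. The Diophantine condition and the usual product estimates give an exponent $\mu=\mu(N)$ such that

$$\|\Xi\|_4+\|\partial_\omega\Xi\|_3\le Ct^\mu\|E\|_0,\qquad\|\Xi\|_{r+1}+\|\partial_\omega\Xi\|_r\le Ct^\mu\mathsf M,$$

as long as $t^\mu\|E\|_0$ is small.

Now $\tilde H=H+DH\,\Xi-D\Xi\,H-\partial_\omega\Xi$ up to terms quadratic in $\Xi$ and $\partial_\omega\Xi$. In $\tilde E$, the three equations cancel the remaining terms, except for truncation errors and products bounded by $C\|E\|_1\|\Xi\|_2$. Moreover $\|E\|_1\le Ct\|E\|_0+Ct^{2-r}\mathsf M$. After enlarging $\mu$ we obtain

$$\|\tilde E\|_0\le Ct^\mu\|E\|_0^2+Ct^{\mu-r}\mathsf M,\qquad\tilde{\mathsf M}\le Ct^\mu\mathsf M,\qquad\|\tilde H-H\|_3\le Ct^\mu\mathsf M\|E\|_0 .$$

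Take $r=17\mu$, $t_0=(C\vartheta)^{-1/(8\mu)}$ and $t_{i+1}=t_i^{3/2}$. By induction, $\|E_i\|_0\le t_i^{-8\mu}$ and $\mathsf M_i\le t_i^{3\mu}$.

The $C^3$ increments of $H$ are then $O(t_i^{-4\mu})$, and $\sum\|\Xi^{(i)}\|_2=O(\vartheta^{7/8})$. So the smallness assumptions persist and the domains contain $|J|\le1/2$. The composed changes of variables converge in $C^1$, and the limit of $H$ vanishes at $J=0$. Restricting the limit map to $J=0$ gives $\mathcal E$. ∎

### 4.2 Center manifold of the resonant phonons

Subtract from $1/D$ its principal parts at $\pm\lambda_1,\dots,\pm\lambda_N$. The result is holomorphic for $|\operatorname{Im}q|\le\varepsilon/2$, with $H^1$ norm at most $\varepsilon^{-C}$ on the boundary lines. It is therefore the symbol of convolution with a real even kernel $\mathcal K$, which satisfies $\|e^{\varepsilon|\xi|/2}\mathcal K\|_{L^1}\le\varepsilon^{-C}$.

Let $\Pi_jF(\xi)=p^{-1}\sum_nF(n,\xi)e^{-2\pi im_jn/p}$, and set

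$$\mathcal TF=\mathcal K*F+2\operatorname{Re}\sum_j\frac i{D_j'}\int_0^\xi e_j(n,\xi-s)\,\Pi_jF(s)\,ds .$$

Then $\mathcal L\mathcal TF=F$, and $\mathcal T$ commutes with the reflection. Let $E_t$ be the space of continuous functions with norm $\sup e^{-t|\xi|}|y|$. With $r$ as in Lemma 7, $\mathcal T$ has norm at most $\varepsilon^{-C}$ on $E_t$ for $\varepsilon/(8r)\le t\le\varepsilon/2$.

Cut off $f$ smoothly to a function $\tilde f$ which equals $f$ for $|y|\le\varepsilon^{C_0}$ and vanishes for $|y|\ge2\varepsilon^{C_0}$. For $C_0$ large, $\mathcal T\tilde f$ is a contraction on all these spaces. Hence, for each $z\in\mathbb C^N$, there is a unique solution of

$$y_z=y_z^{\rm lin}-\mathcal T\tilde f(y_z),\qquad y_z^{\rm lin}=2\operatorname{Re}\sum_jz_je_j.\tag{16}$$

It satisfies $\mathcal Ly_z+\tilde f(y_z)=0$.

Equation (16) is the usual center manifold equation. The standard fiber contraction argument [19] shows that $z\mapsto y_z\in E_{\varepsilon/2}$ is $C^r$. Differentiating (16) bounds its $i$-th derivative in $E_{i\varepsilon/(8r)}$ by $\varepsilon^{-C}$.

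Let $\mathsf h(z)=y_z(0,0)$ and $(\mathsf Rz)_j=e^{2\pi im_j/p}z_j$. Uniqueness in (16) gives $\check y_z=y_{\bar z}$ and

$$y_z(n,\xi)=\mathsf h(\mathsf R^nz(\xi)),\qquad z_j'=iq_jz_j-\frac i{D_j'}\,\Pi_j\tilde f(y_{z(\xi)})(0),\qquad z(0)=z.\tag{17}$$

This differential equation commutes with $\mathsf R$ and is reversible under $z\mapsto\bar z$.

### 4.3 Normal form and invariant tori

By Lemma 3, the divisors which arise in normalizing (17) to third order are at least $\varepsilon^C$. So there is a polynomial change of variables $z=\zeta+O(\varepsilon^{-C}|\zeta|^2)$, commuting with $\mathsf R$ and with conjugation, after which

$$\zeta_j'=i\zeta_j\Big(q_j+\sum_lB_{jl}|\zeta_l|^2\Big)+O(\varepsilon^{-C}|\zeta|^4).\tag{18}$$

The $B_{jl}$ are real by reversibility. The remainder has $C^r$ norm at most $\varepsilon^{-C}$ on a ball of radius $\varepsilon^C$.

To compute $B$, insert (17) in (3) and compare Taylor coefficients in $\zeta$. The linear part of $\mathsf h$ is $\sum(\zeta_j+\bar\zeta_j)$. Put $\zeta_{-j}=\bar\zeta_j$ and $\lambda_{-j}=-\lambda_j$. The quadratic part of $\mathsf h$ must then be

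$$-\alpha\sum_{j,l}\frac{\zeta_j\zeta_l}{D(\lambda_j+\lambda_l)},$$

where $j$ and $l$ run over $\pm1,\dots,\pm N$.

Consider the monomial $\zeta_j|\zeta_l|^2$. The cubic part of $\mathsf h$ does not contribute to it, because $D(\lambda_j)=0$. The frequency shift in (18) contributes $D_j'B_{jl}$, and $f$ contributes the coefficient $g_{jl}$ of (7). Thus $B_{jl}=-g_{jl}/D_j'$. It follows that $\|B\|\le C$ and, by Lemma 3, $\|B^{-1}\|\le\varepsilon^{-C}$.

Let $\rho=\varepsilon/\|B^{-1}\|$ and $\mathbf 1=(1,\dots,1)$. Substitute

$$\zeta_j=\delta\sqrt{I_j}\,e^{i\theta_j},\qquad I=\mathbf 1+\rho B^{-1}(J_0+J),\qquad t=\delta^2\rho\,\xi ,$$

with $|J_0|,|J|\le1$. Then (18) takes the form of Lemma 7, with $\vartheta\le\delta\varepsilon^{-C}$ and frequency

$$\tilde\omega=\frac{\mathbf q+\delta^2B\mathbf 1}{\delta^2\rho}+J_0 .$$

In any unit ball, the vectors which violate the Diophantine condition have measure $O(\sigma)$. So, with $\sigma$ depending only on $N$, we can choose $J_0$ to satisfy it.

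For $\delta\le\varepsilon^L$ and $L$ large, Lemma 7 yields solutions $z(\xi)=\mathbf z(\theta+\omega\xi)$ of (17). Here $\omega=\delta^2\rho\tilde\omega=\mathbf q+O(\delta^2)$ and

$$\mathbf z_j(\theta)=\delta e^{i\theta_j}+O(\varepsilon\delta),\qquad\mathbf z(-\theta)=\overline{\mathbf z(\theta)}.\tag{19}$$

Put $U_n(\theta)=\mathsf h(\mathsf R^n\mathbf z(\theta))$. These functions are $O(\delta)$, so the cut-off is inactive. This proves Theorem 1(i). We also have $U_{-n}(-\theta)=U_n(\theta)$.

## 5 Exact travelling breathers

### 5.1 Joining the core and the tails

We keep $u^0$ from Proposition 6, but from now on all norms are taken with $\ell=0$.

Fix $\theta\in\mathbb T^N$, and let $z=\mathbf z(\theta)$ and $y=y_z=U_n(\omega\xi+\theta)$. With $\chi=(1+\tanh\varepsilon\xi)/2$, we look for a solution

$$u=u^0+y^\sharp+w,\qquad y^\sharp=\chi y+\check\chi\check y,\qquad w\in\mathcal X_{1/2}.$$

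By (15), equation (3) reads

$$\mathcal Lw+F+\sum_jb_j^0\psi_j=0,\qquad F=f'(u^0)w+F_1+F_2(w),\tag{20}$$

where

$$F_1=\mathcal Ly^\sharp+f(u^0+y^\sharp)-f(u^0),$$

$$F_2(w)=f(u^0+y^\sharp+w)-f(u^0+y^\sharp)-f'(u^0)w .$$

**Lemma 8.** *For $L$ large, and uniformly in $\theta$,*

$$\|F_1\|_{\mathcal Y_{1/2}}\le C\delta,\qquad\hat F_1(\lambda_j)=\frac{D_j'}\pi\operatorname{Im}z_j+O(\varepsilon\delta).$$

*Proof.* Let $y_1=y-y_z^{\rm lin}$. From (16) and the equation $\mathcal Ly_1=-f(y)$ we get

$$|y_1|+|\partial_\xi y_1|\le\varepsilon^{-C}\delta^2e^{\varepsilon|\xi|/8}.$$

The part of $y^\sharp$ which comes from $y_z^{\rm lin}$ is

$$y_0^\sharp=\sum_j\big[\operatorname{Re}z_j\,(e_j+\bar e_j)+i\operatorname{Im}z_j\,\tanh(\varepsilon\xi)\,(e_j-\bar e_j)\big].$$

Since $y$ and $\check y$ solve (3), we have $F_1=\mathcal Ly_0^\sharp+f'(u^0)y_0^\sharp+F_3$, where

$$\begin{aligned}F_3={}&[\mathcal L,\chi](y_1-\check y_1)+\big[f(y^\sharp)-\chi f(y)-\check\chi f(\check y)\big]\\&+\big[f(u^0+y^\sharp)-f(u^0)-f(y^\sharp)-f'(u^0)y^\sharp\big]+f'(u^0)(y^\sharp-y_0^\sharp).\end{aligned}$$

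The commutator is a first order operator with shifts, whose coefficients are $O(e^{-2\varepsilon|\xi|})$. The next two brackets are $O(\delta^2\chi\check\chi)$ and $O(\delta^2|u^0|)$, and $|u^0|\le C\varepsilon e^{-3\varepsilon|\xi|/4}$. Hence $|F_3|\le\varepsilon^{-C}\delta^2e^{-5\varepsilon|\xi|/8}$, which gives $\|F_3\|_{\mathcal Y_{1/2}}\le\varepsilon\delta$ for $L$ large.

Next write

$$f'(u^0)y_0^\sharp=\frac{f'(u^0)}{u^0}\cdot\big(u^0\cosh\tfrac{\varepsilon\xi}4\big)\cdot\big(y_0^\sharp\operatorname{sech}\tfrac{\varepsilon\xi}4\big).$$

The first factor is $2\alpha+O(\varepsilon)$ in $|\cdot|_A$. The second is $O(\varepsilon)$ in $\mathcal X_{1/2}$. The third is $O(\delta)$ in $|\cdot|_X$, by (8). By Lemma 4(b) and (c), the product is $O(\delta)$ in $\mathcal Y_{1/2}$, and its transform at $\lambda_j$ is $O(\varepsilon\delta)$.

Finally, $\mathcal Le_j=0$ gives

$$\mathcal L(i\tanh(\varepsilon\xi)e_j)=\varepsilon P(\varepsilon\xi)e_j,$$

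where $P(s)$ and its derivatives are $O(e^{-2|s|})$ uniformly in $\varepsilon$. By (8), $\|\mathcal Ly_0^\sharp\|_{\mathcal Y_{1/2}}\le C\delta$. The transform of $i\tanh\varepsilon\xi$ behaves like $1/(\pi q)$ at $q=0$. So the transform of $\varepsilon P(\varepsilon\xi)e_j$ equals $D_j'/\pi$ at $\lambda_j$. At the other points $\pm\lambda_l$ it is smaller than any power of $\varepsilon$. ∎

*Proof of Theorem 1(ii).* On a ball $\|w\|_{\mathcal X_{1/2}}\le C\delta$, the map $F_2$ has pointwise Lipschitz constant $O(\delta)$. Its Lipschitz constant from $\mathcal X_{1/2}$ to $\mathcal Y_{1/2}$ is thus $O(\varepsilon^{-2}\delta)$, and $F_2(0)=0$.

By Proposition 6 and Lemma 8, the contraction principle solves

$$w=-\big(I+\mathcal Gf'(u^0)\big)^{-1}\mathcal G\big(F_1+F_2(w)\big),$$

with $\|w\|_{\mathcal X_{1/2}}\le C\delta$. The functions $y$ and $\partial_\xi y$ depend continuously on $\theta$, uniformly in $\xi$. Hence so does $w$.

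We have $w=-\mathcal GF$. By (11), the left side of (20) equals $\sum_j\mathfrak m_j(\theta)\psi_j$, with the continuous coefficients

$$\mathfrak m_j(\theta)=b_j^0+b_j(F).$$

Now $|b_j^0|\le C\varepsilon^2\delta$, by (15) and the lower bound on $\delta$. The term $f'(u^0)w$ contributes $O(\varepsilon\delta)$ by (9), and $F_2$ contributes $O(\varepsilon^{-2}\delta^2)$. Lemma 8 and (19) therefore give

$$\mathfrak m_j(\theta)=\frac{D_j'}\pi\,\delta\sin\theta_j+O(\varepsilon\delta),$$

uniformly on $\mathbb T^N$.

For $C_1$ large, $\mathfrak m_j$ has opposite signs on the two faces $\theta_j=\pm C_1\varepsilon$ of the cube $[-C_1\varepsilon,C_1\varepsilon]^N$. By the Poincaré-Miranda theorem, all the $\mathfrak m_j$ vanish at some point $\theta^*$ of this cube. The corresponding $u$ is an even solution of (3). It is continuous, and hence smooth by the equation.

For $\xi\ge0$ we have $|y^\sharp-y|+|w|\le C\delta e^{-\varepsilon\xi/2}$. Proposition 6 gives

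$$|u^0-\varepsilon A(\varepsilon\xi)(\mathsf e+\bar{\mathsf e})|\le C\varepsilon^2e^{-3\varepsilon|\xi|/4}.$$

This proves the estimate for $\xi\ge0$, and the case $\xi\le0$ follows by reflection. ∎

### 5.2 Case of the Morse potential

For $V(x)=\frac12(1-e^{-x})^2$ we have $\alpha=-3/2$ and $\beta=7/6$, so $g\le-4$ for all $\gamma$ and $k_0$. Hypothesis (H2) reduces to $\Omega''(k_0)>0$, that is,

$$\cos k_0>\frac{1+2\gamma-\sqrt{1+4\gamma}}{2\gamma}.\tag{21}$$

Together with section 2.1, Theorem 1 gives the following.

**Corollary 9.** *For all but countably many $\gamma>0$, the Morse chain has exact travelling breathers with exponentially small quasi-periodic tails near every carrier wave satisfying (H0) and (21). These wave numbers are dense in the interval (21), and each $p\ge2$ occurs infinitely often.*

Estimate (15) can be compared with the computations of [17], made for $p=2$ and $\gamma\approx0.9$. The frequencies in that paper are twice ours. Its reported values correspond to $q_0\approx1.11\pi$, $\lambda_1\approx(1,2.30\pi)$ and $\lambda_2\approx(0,1.6\pi)$.

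The harmonic nearest to $\lambda_1$ is $3\lambda_0$, and the one nearest to $\lambda_2$ is $2\lambda_0$. Hence $d_1\approx1.03\pi$ and $d_2\approx0.62\pi$. The bound on the forcing $b_1^0$ is therefore exponentially smaller than the bound on $b_2^0$. This is consistent with the observation in [17] that only the second phonon is visible in the Morse tail. It compares upper bounds only, and does not prove that this phonon dominates.
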